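\documentclass[aps,onecolumn,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cT}{{\cal T}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{Current, noise, and counting statistics of multiple Andreev reflections in a lossy conduction channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atom loss and superfluidity can now be combined in a single mesoscopic junction, yet the counting statistics of lossy conductors has been worked out only for normal reservoirs.
Here we obtain the cumulant generating function of a lossy channel between two BCS superfluids with gap $\Delta$, at arbitrary bias, temperature, and spin-dependent loss.
For a reflectionless quantum point contact the problem reduces exactly to a two-state Markov chain.
At zero temperature its linear conductance equals the normal one divided by the loss probability $\cL$.
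The joint limit of low bias and weak loss is solved in closed form for all cumulants of the current, both for a smooth and for a point-like loss.
Whereas in the normal state the loss adds a noise proportional to the loss rate, the superfluid noise at low bias approaches $2\Delta/(\pi\cL)$ and thus grows as the loss is weakened.
A phase-biased quantum dot obeys a similar inverse law at any transparency.
\end{abstract}

\maketitle

\section{Introduction}

Current fluctuations reveal how particles are grouped when they cross a conductor.
A striking case is the superconducting point contact.
At a bias $V$ far below the gap $\Delta$, the current is carried by multiple Andreev reflections (MAR), in which about $2\Delta/V$ particles are transferred together~\cite{KBT,AverinBardas}.
The resulting large noise was predicted in Ref.~\cite{AverinImam}, multiple charges were observed in atomic contacts~\cite{Cron}, and the full counting statistics was derived by Cuevas and Belzig~\cite{CuevasBelzig} and by Johansson, Samuelsson, and Ingerman~\cite{Johansson}.
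In all these works the channel conserves the particle number.

Ultracold atomic gases make it possible to lift this restriction.
A focused beam removes atoms from a quantum point contact (QPC) at an adjustable rate~\cite{Corman}, and such a loss has been applied between superfluid reservoirs, where it weakens the nonlinear current attributed to MAR~\cite{Huang}.
The average current in this setting has been computed by numerical inversion of the Keldysh action~\cite{Huang,Visuri}.
Average Josephson currents in junctions coupled to a normal or an engineered reservoir have also been studied~\cite{Beenakker,Zhai}.

For normal reservoirs the fluctuations are known as well.
Uchino derived a cumulant generating function that is common to a QPC with a point-like loss and to a lossy quantum dot, and found that the current noise contains one quarter of the particle loss rate~\cite{Uchino}.
Later work gave a Landauer-B\"uttiker formula for general gain and loss~\cite{YangWang} and the counting statistics of boundary-driven lattices with correlated gain and loss~\cite{Ganguly}.
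Reference~\cite{Uchino} ends by asking how a loss affects the noise of MAR.
To our knowledge this question has remained open.

Here we answer it.
We obtain the generating function for any noninteracting lossy channel between BCS reservoirs, which contains the fermionic result of Ref.~\cite{Uchino} as a special case at $\Delta=0$.
The starting point is established counting theory~\cite{Levitov,Muzykantskii,Johansson,Snyman}, and our contribution is to solve the lossy superfluid problem.
For a reflectionless QPC we reduce it exactly to a Markov chain, which gives the current, the loss rate, and the noise at any bias.
We then derive all cumulants of the current in closed form across the crossover from intact to interrupted MAR, and prove that the same expression holds for the point-like loss of Ref.~\cite{Uchino}.
The proportionality between noise and loss rate changes in two ways.
When few MAR processes are interrupted, the coefficient $1/4$ is replaced by $(2\Delta/V)^2/3$ for the particles lost inside the gap.
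When most are interrupted, the noise is \emph{inversely} proportional to the loss probability.

Section~\ref{sec:LB} sets up the scattering formulation and derives the general generating function.
Section~\ref{sec:QPC} solves the QPC.
Section~\ref{sec:dot} treats the quantum dot by the Keldysh method, which also gives an independent check of the QPC result.
Section~\ref{sec:sum} collects the results and their limitations.

\section{Landauer-B\"uttiker formulation with superfluid reservoirs}
\label{sec:LB}

We set $\hbar=k_B=1$ and consider two reservoirs of spin-$1/2$ fermions with a common gap $\Delta$ and temperature $T$.
Energies are measured from the mean chemical potential, so that $\mu_{1,2}=\pm V/2$ with $V>0$, and we write $n(\varepsilon)=1/(e^{\varepsilon/T}+1)$.
If $Q_j$ particles leave reservoir $j$ during a time $\tau_0$, the cumulant generating function is
\begin{equation}
F=\lim_{\tau_0\to\infty}\frac{1}{\tau_0}\log\big\langle e^{i\chi_1Q_1+i\chi_2Q_2}\big\rangle,
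\qquad \chi_{1,2}=\xi\pm\frac{\chi}{2}.
\end{equation}
The field $\chi$ counts $Q=(Q_1-Q_2)/2$, and $\xi$ counts the lost particles.
As in Ref.~\cite{Uchino}, the first two derivatives with respect to $i\chi$ define the current $I$ and its noise $S_I$.
Those with respect to $i\xi$ define the loss rate $-\dot N$ and its noise $S_N$.

The channel is described for each spin $\sigma$ by a scattering matrix $s_\sigma(\omega)$ with $s_\sigma s_\sigma^\dagger\le1$.
The missing flux enters additional terminals that are empty at all energies, which represents a Lindblad single-particle loss~\cite{Uchino22}.
We use the Nambu representation, in which a spin-$\uparrow$ fermion is a particle and a missing spin-$\downarrow$ fermion is a hole.
The loss terminals are then empty for particles and filled for holes.

The reservoirs are treated in mean-field theory and in the Andreev approximation.
A particle or hole that reaches a reservoir with quasiparticle energy $\varepsilon$ is converted into its partner with the amplitude~\cite{BTK,AverinBardas}
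\begin{equation}
a(\varepsilon)=\begin{cases}
e^{-i\arccos(\varepsilon/\Delta)} & (|\varepsilon|\le\Delta),\\
\mathrm{sgn}(\varepsilon)\,e^{-\mathrm{arccosh}(|\varepsilon|/\Delta)} & (|\varepsilon|>\Delta).
\end{cases}
\label{eq:a}
\end{equation}
Each conversion is a beam splitter whose second input is a quasiparticle mode with occupation $n(\varepsilon)$.
We write $A=|a|^2$.
We set $a=0$ beyond a pairing cutoff $\omega_c$, which is larger than $\Delta$ and much smaller than the Fermi energy $\mu_F$.

The Andreev reflections organize the states into independent ladders labeled by $\omega\in[0,2V)$~\cite{AverinBardas,Johansson}.
Rung $k$ of a ladder is a copy of the channel at the energy $\omega_k=\omega+kV$.
For even $k$ it carries particles and has the scattering matrix $s_k=s_\uparrow(\omega_k)$.
For odd $k$ it carries holes and has $s_k=s_\downarrow^*(-\omega_k)$.
Link $k$ joins rungs $k-1$ and $k$, in both directions, with the amplitude
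\begin{equation}
a_k=a(\varepsilon_k),\qquad \varepsilon_k=\omega+\Big(k-\frac12\Big)V .
\end{equation}
This reflection takes place at reservoir $j(k)$, where $j(k)=1$ for even $k$ and $j(k)=2$ for odd $k$.
Constant superfluid phases can be gauged away along the ladder.

We call the modes that run between the channel and the reservoirs internal.
The quasiparticle modes and the loss terminals are the external ports.
The counting fields enter through a diagonal matrix $\Lambda$ on the internal modes.
Its entry is $e^{i\chi_j/2}$ for a particle moving from reservoir $j$ to the channel, and it is inverted when the direction is reversed or the particle is replaced by a hole.
Let $S_\pm$ be the scattering matrix between the external ports with $\Lambda^{\pm1}$ inserted, and let $\hat n$ be the diagonal matrix of their incoming occupations.
The Levitov-Lesovik formula~\cite{Levitov}, applied in Nambu space~\cite{Muzykantskii,Johansson}, states that
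\begin{equation}
F=\int_0^{2V}\frac{d\omega}{2\pi}\log Z(\omega),\qquad
Z=\det\big[1+\hat n\,(S_-^\dagger S_+-1)\big].
\label{eq:LL}
\end{equation}

The external ports can be eliminated from this expression.
Let $K$ be the matrix that takes an internal mode to the next one, so that its nonzero entries are those of $s_k$ and the $a_k$.
Let $B$ be the matrix from the incoming ports to the internal modes.
An incoming vector $v_\pm$ produces the internal amplitudes $\psi_\pm=(1-K\Lambda^{\pm1})^{-1}Bv_\pm$.
Taken together, the scattering elements map $(\Lambda^{\pm1}\psi_\pm,v_\pm)$ to $(\psi_\pm,S_\pm v_\pm)$ by one and the same unitary matrix.
Conservation of the inner product gives
\begin{equation}
\psi_-^\dagger\Lambda^2\psi_++v_-^\dagger v_+=\psi_-^\dagger\psi_++v_-^\dagger S_-^\dagger S_+v_+ .
\end{equation}
Since $v_\pm$ are arbitrary,
\begin{equation}
S_-^\dagger S_+-1=B^\dagger\tilde\cG(\Lambda^2-1)\cG B,\qquad
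\cG=(1-K\Lambda)^{-1},\qquad \tilde\cG=(1-\Lambda K^\dagger)^{-1}.
\end{equation}
With $\det(1+XY)=\det(1+YX)$ we arrive at
\begin{equation}
Z(\omega)=\det\big[1+(\Lambda^2-1)\,\cG\,\cN\,\tilde\cG\big],\qquad \cN=B\hat nB^\dagger .
\label{eq:general}
\end{equation}
Unitarity fixes the block-diagonal matrix $\cN$:
\begin{equation}
\cN=\begin{cases}
(1-|a_k|^2)\,n(\varepsilon_k) & \text{on the modes leaving link }k,\\
0 & \text{on the modes leaving the channel, $k$ even},\\
1-s_ks_k^\dagger & \text{on the modes leaving the channel, $k$ odd}.
\end{cases}
\label{eq:N}
\end{equation}
Equations~\eqref{eq:general} and \eqref{eq:N} give the joint statistics of current and loss in terms of $s_\sigma(\omega)$ alone.
They hold for any number of modes and for any dependence of the channel on energy and spin.

It is instructive to take $\Delta=0$, where the rungs decouple.
Consider a single mode with transmittance $\cT$ and loss probability $\cL$, both the same from either side.
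The factor belonging to one spin and one energy is linear in each of $n_j=n(\omega-\mu_j)$, so it is fixed by its values at $n_j=0,1$.
These are $1$ for $(n_1,n_2)=(0,0)$, $1+\cT(e^{i\chi}-1)+\cL(e^{i\chi_1}-1)$ for $(1,0)$, and its mirror image for $(0,1)$.
For $(1,1)$, with $\hat\chi=\mathrm{diag}(\chi_1,\chi_2)$, the value is
$\det e^{i\hat\chi}\det[1+s^\dagger(e^{-i\hat\chi}-1)s]=\det[1+(e^{i\hat\chi}-1)(1-ss^\dagger)]$.
The factor is therefore
\begin{align}
&1+\cT\big[n_1(1-n_2)(e^{i\chi}-1)+n_2(1-n_1)(e^{-i\chi}-1)\big]
+\cL\big[n_1(e^{i\chi_1}-1)+n_2(e^{i\chi_2}-1)\big]\nonumber\\
&\quad+\det(1-ss^\dagger)\,n_1n_2(e^{i\chi_1}-1)(e^{i\chi_2}-1).
\label{eq:normal}
\end{align}
The first line is the fermionic result of Ref.~\cite{Uchino}.
The second line vanishes when the loss acts on a single orbital, as it does in both systems treated there.

\section{Quantum point contact between superfluid reservoirs}
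\label{sec:QPC}

We now consider a single-mode QPC that is perfectly transmitting in the absence of loss, as in Refs.~\cite{Corman,Uchino}.
Two loss profiles are of interest.
A profile that is smooth on the scale of the Fermi wavelength attenuates the wave without reflecting it, so that $r=r'=0$ and $\cT_\sigma=1-\cL_\sigma$.
The point-like loss of Ref.~\cite{Uchino} gives, at the Fermi velocity $v_F$,
\begin{equation}
t=t'=\frac{v_F}{v_F+\gamma},\qquad r=r'=-\frac{\gamma}{v_F+\gamma},\qquad \cL=\frac{2\gamma v_F}{(v_F+\gamma)^2}.
\label{eq:point}
\end{equation}
We first solve the reflectionless contact and return to Eq.~\eqref{eq:point} at the end of the section.

Without reflection each ladder splits into two chains.
One consists of right-moving $\uparrow$ and left-moving $\downarrow$ states and is traversed toward increasing $k$.
The other takes the same form when the roles of the spins are exchanged.
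Along a chain, one running mode meets a sequence of beam splitters, each with its own external port.

Expanding the determinant in Eq.~\eqref{eq:LL} in minors gives
\begin{equation}
Z=\sum_{\alpha,\beta}p_\alpha\,\langle\beta|\hat S_-|\alpha\rangle^*\langle\beta|\hat S_+|\alpha\rangle ,
\end{equation}
where $\alpha$ and $\beta$ list the occupations of the incoming and outgoing ports, $p_\alpha$ is the probability of $\alpha$, and $\hat S_\pm$ are the many-body scattering operators.
Each beam splitter conserves the number of Nambu fermions.
Hence $\alpha$ and $\beta$ fix the occupation of the running mode everywhere on the chain.
Every amplitude is thus a single product of local amplitudes, and the counting fields only multiply it by a phase.
It follows that the running occupation is exactly a Markov chain.
It is kept with probability $A_k=|a_k|^2$ at a link and with probability $\cT_k$ on a rung, and is otherwise replaced by the occupation of the port.

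Let $x_k,y_k\in\{0,1\}$ be the numbers of physical fermions that enter and leave the channel on rung $k$.
On odd rungs they are one minus the hole occupations, and the constant that this adds to $Q_j$ cancels between the two chains.
An Andreev reflection sets $x_k=1-y_{k-1}$.
If it does not occur, $x_k=1$ with probability $f_k=n[(-1)^k\varepsilon_k]$.
In the basis $(0,1)$, the links and the rungs therefore act as
\begin{equation}
R_k=A_k\begin{pmatrix}0&1\\1&0\end{pmatrix}+(1-A_k)\begin{pmatrix}1-f_k&1-f_k\\ f_k&f_k\end{pmatrix},
\qquad
C_k=\begin{pmatrix}1&\cL_k\,e^{i\chi_{j(k)}}\\0&\cT_k\,e^{i(-1)^k\chi}\end{pmatrix},
\end{equation}
and we obtain
\begin{equation}
F_{\rm QPC}=\sum_{\sigma}\int_0^{2V}\frac{d\omega}{2\pi}\log Z_\sigma,\qquad
Z_\sigma=\begin{pmatrix}1&1\end{pmatrix}\cdots C_{k+1}R_{k+1}C_kR_k\cdots\begin{pmatrix}1\\0\end{pmatrix}.
\label{eq:chain}
\end{equation}
Here $\cL_k=\cL_\sigma(\omega_k)$ for even $k$, $\cL_k=\cL_{\bar\sigma}(-\omega_k)$ for odd $k$, $\cT_k=1-\cL_k$, and $\bar\sigma$ is the opposite spin.
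States below the band bottom are not counted, so that $C_k=1$ for them.
Equation~\eqref{eq:chain} is exact at any bias, temperature, and loss strength.

From here on we neglect the energy dependence of the channel in the window $|\omega|<\omega_c+V/2$, and take $T,V\ll\mu_F$.
A subscript $n$ denotes the value at $\Delta=0$.
We begin with the current, the loss rate, and the noise for a spin-independent loss of arbitrary strength.
Their differences from the normal values converge for $\omega_c/\Delta\to\infty$, and we quote them in that limit.

It is convenient to use $\eta_k=(-1)^k(2x_k-1)$ and $\eta_k'=(-1)^k(2y_k-1)$, in terms of which
\begin{equation}
Q=\frac14\sum_k(\eta_k+\eta_k')+\text{const}.
\label{eq:Q}
\end{equation}
With $h(\varepsilon)=-\tanh(\varepsilon/2T)$, the conditional averages along the chain are
\begin{equation}
\langle\eta_k|\eta'_{k-1}\rangle=A_k\eta'_{k-1}+(1-A_k)h(\varepsilon_k),\qquad
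\langle\eta'_k|\eta_k\rangle=\cT\eta_k-(-1)^k\cL .
\label{eq:cond}
\end{equation}
At $\cL=0$ they reproduce the trajectory picture of Ref.~\cite{KBT} for the average current.
They imply $\langle\eta_k\rangle=m(\varepsilon_k)+(-1)^kw(\varepsilon_k)$, where
\begin{align}
m(\varepsilon)&=\cT A(\varepsilon)\,m(\varepsilon-V)+[1-A(\varepsilon)]\,h(\varepsilon),\label{eq:m}\\
w(\varepsilon)&=A(\varepsilon)\,[\cL-\cT w(\varepsilon-V)].\label{eq:w}
\end{align}
For any integrable $f$ we have $\int_0^{2V}d\omega\sum_kf(\varepsilon_k)=2\int d\varepsilon\,f$, while the same expression with a factor $(-1)^k$ vanishes.
The average loss on rung $k$ is $\cL\langle x_k\rangle$.
Summing over the two chains, we find
\begin{equation}
I=G_n\Big[V+\int d\varepsilon\,(m-h)\Big],\qquad
-\dot N=-\dot N_n+\frac{\cL}{\pi}\int d\varepsilon\,w,
\label{eq:averages}
\end{equation}
where $G_n=(1+\cT)/2\pi$ is the normal conductance.

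Equation~\eqref{eq:w} gives $0\le w\le\cL A$ by induction, and Eq.~\eqref{eq:a} gives $\int d\varepsilon\,A=8\Delta/3$.
Hence
\begin{equation}
0\le|\dot N|-|\dot N_n|\le\frac{8\cL^2\Delta}{3\pi}
\label{eq:lossbound}
\end{equation}
at every bias and temperature.
Superfluidity does not affect the loss rate at first order in $\cL$.

The conductance, in contrast, changes drastically.
Let $m_0=(1-A)h/(1-\cT A)$ be the solution of Eq.~\eqref{eq:m} at $V=0$.
Iterating the equation for $m-m_0$ gives
\begin{equation}
\int d\varepsilon\,(m-m_0)=\int d\varepsilon\,[m_0(\varepsilon-V)-m_0(\varepsilon)]\sum_{l\ge0}\prod_{i=0}^{l}\cT A(\varepsilon+iV),
\end{equation}
and $m_0-h$ is odd and integrates to zero.
For $V\to0$ the sum over $l$ converges boundedly to $y-1$, where $y=1/(1-\cT A)$.
The linear conductance is thus $G=G_n[1-\int(y-1)\,dm_0]$.
At $T=0$, $m_0$ vanishes inside the gap, and $|m_0|=(1-\cL y)/\cT$ outside.
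Each side of the gap contributes $(\cL/\cT)\int_1^{1/\cL}(y-1)dy=\cT/2\cL$ to the bracket, so that
\begin{equation}
G=\frac{G_n}{\cL}\qquad(T=0,\ \ 0<\cL\le1).
\label{eq:G}
\end{equation}

We turn to the noise.
Because Eq.~\eqref{eq:cond} is linear, the covariance of two variables of the chain equals the variance of the earlier one times the product of the factors $A_l$ and $\cT$ between them.
The sum of these products over all variables later than $\eta'_k$ is $\rho(\varepsilon_k)$, where
\begin{equation}
\rho(\varepsilon-V)=A(\varepsilon)\{1+\cT[1+\rho(\varepsilon)]\}.
\label{eq:rho}
\end{equation}
The corresponding sum for $\eta_k$ is $\cT(1+\rho)$.
Equation~\eqref{eq:Q} then yields, at any bias and temperature,
\begin{equation}
S_I=S_{I,n}+\int\frac{d\varepsilon}{8\pi}(\Psi-\Psi_n),\qquad
\Psi=(1-m^2-w^2)[1+2\cT(1+\rho)]+[1-\cT^2m^2-(\cL-\cT w)^2](1+2\rho),
\label{eq:noise}
\end{equation}
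where $\Psi_n$ is obtained by setting $m=h$ and $w=\rho=0$.

For $V\to0$ at fixed $\cL>0$, the three recursions give $m=m_0$, $w=\cL A/(1+\cT A)$, and $\rho=(1+\cT)A/(1-\cT A)$.
Inside the gap this leads to $\Psi=16\cT/(1-\cT^2)$.
At $T=0$ we have $\Psi_n=2\cL\cT$, and outside the gap $1-|m_0|=\cL A/(1-\cT A)$.
There $|\Psi-\Psi_n|$ is therefore bounded by a constant times $\cL A/(1-\cT A)^2$.
The substitution $|\varepsilon|=\Delta\cosh\alpha$, $A=e^{-2\alpha}$ shows that the integral of this bound is $O(\Delta\cL|\log\cL|)$ for small $\cL$.
We conclude that
\begin{equation}
\lim_{V\to0}(S_I-S_{I,n})=\frac{4\Delta}{\pi}\frac{\cT}{1-\cT^2}+O(\Delta\cL|\log\cL|)=2\Delta G+O(\Delta\cL|\log\cL|).
\label{eq:zerobias}
\end{equation}
The leading term is $2\Delta/(\pi\cL)$.
A weakly lossy contact at zero temperature thus shows the Johnson-Nyquist noise of a resistor at the temperature $\Delta$.
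An effective temperature of the order of $\Delta$ is also known for MAR in long diffusive junctions without loss~\cite{Bezuglyi}.

Equation~\eqref{eq:zerobias} diverges for $\cL\to0$, which shows that the limits of low bias and weak loss do not commute.
We now determine the whole crossover, allowing for a spin-dependent loss.
The gap contains $M=2\Delta/V$ rungs.
We set $\xi=0$ and let $M\to\infty$ at fixed $T$, $\Delta$, $\omega_c$, $\mu_F$, and
\begin{equation}
\lambda_\sigma=M\cL_\sigma,\qquad u=\frac{i\chi M}{2}.
\label{eq:limit}
\end{equation}

Only the rungs inside the gap matter in this limit.
The uncoupled rungs beyond the cutoff contribute $O(\chi V)+O(\chi^2\mu_F)=O(V/M)$ to $F$.
The window contains $O(M)$ rungs, so that their contribution to $Q/M$ is bounded.
By Eq.~\eqref{eq:a}, the $l$th link outside the gap has $|a|\le e^{-c\sqrt{(l-1)/M}}$ with a constant $c>0$.
For any $\sqrt M$ consecutive links outside the gap, this gives
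\begin{equation}
\prod_l|a_l|\le e^{-c'M^{1/4}},\qquad c'>0 .
\label{eq:memory}
\end{equation}
Outside the gap the chain therefore loses its memory within $\sqrt M$ steps.
This has two consequences.
First, the variance of that part of $Q$ is $O(M^{3/2})$.
Second, $\langle\eta_k\rangle=h(\varepsilon_k)+O(M^{-1/2})$ there, except on the first $\sqrt M$ rungs above the gap.
Since $h$ is odd, the mean of that part of $Q$ is $O(\sqrt M)$.
Its contribution to $Q/M$ thus vanishes in mean square, and the chain enters the gap with $\langle\eta\rangle\to b=\tanh(\Delta/2T)$.

Inside the gap $A_k=1$.
The variable $\eta$ changes from $+1$ to $-1$ with probability $\cL_\sigma$ on an even rung, and back with probability $\cL_{\bar\sigma}$ on an odd rung.
A rung without such a change carries the weight $e^{u\eta/M}$.
In the basis $\eta=\pm1$, two rungs therefore act as $1+2W_\sigma/M+O(M^{-2})$, with
\begin{equation}
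W_\sigma=\begin{pmatrix}u-\lambda_\sigma/2&\lambda_{\bar\sigma}/2\\ \lambda_\sigma/2&-u-\lambda_{\bar\sigma}/2\end{pmatrix}.
\end{equation}
The product across the gap converges to $e^{W_\sigma}$.
This is a telegraph process~\cite{Kac} in which the energy plays the role of time.
We define
\begin{equation}
\cL=\frac{\cL_\uparrow+\cL_\downarrow}{2},\qquad
\lambda=\frac{2\Delta\cL}{V},\qquad
p=\frac{\cL_\uparrow-\cL_\downarrow}{\cL_\uparrow+\cL_\downarrow},\qquad
\kappa_\pm^2=u^2\mp p\lambda u+\frac{\lambda^2}{4}.
\end{equation}
Then $(W_\sigma+\lambda/2)^2=\kappa_\pm^2$, with the upper sign for $\sigma=\uparrow$.
Evaluating the exponential, we obtain
\begin{equation}
\lim_{M\to\infty}\frac{\pi F_{\rm QPC}}{V}
=-\lambda+\sum_\pm\log\Big[\cosh\kappa_\pm+\Big(\frac\lambda2+bu\Big)\frac{\sinh\kappa_\pm}{\kappa_\pm}\Big].
\label{eq:scaling}
\end{equation}
The convergence is uniform for complex $u$ near zero, so that it extends to every cumulant.

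The first two cumulants follow most easily from the telegraph process itself.
At the position $x\in[0,1]$ across the gap its mean is $\bar\eta(x)=be^{-\lambda x}\mp p(1-e^{-\lambda x})$, and its covariance is $[1-\bar\eta(x)^2]e^{-\lambda(x'-x)}$ for $x'>x$.
Integration gives, to leading order in $M$,
\begin{align}
I&=\frac{2\Delta}{\pi}\,b\,\frac{1-e^{-\lambda}}{\lambda},\label{eq:Iscaling}\\
S_I&=\frac{2\Delta^2}{\pi V\lambda^2}\Big\{2(\lambda-1+e^{-\lambda})-b^2(1-e^{-\lambda})^2
-p^2\big[2\lambda(1+2e^{-\lambda})-5+4e^{-\lambda}+e^{-2\lambda}\big]\Big\}.
\label{eq:Sscaling}
\end{align}
At $\lambda=0$ we recover the ballistic MAR current $2\Delta b/\pi$~\cite{AverinBardas} and the noise $2\Delta^2(1-b^2)/(\pi V)$ of charge quanta $2\Delta/V$~\cite{AverinImam}, which vanishes at $T=0$.

The loss generates a large noise even at $T=0$.
For $\lambda\ll1$, particles are lost inside the gap at the rate $|\dot N_{\rm gap}|=V\lambda/\pi$, and Eq.~\eqref{eq:Sscaling} becomes
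\begin{equation}
S_I\simeq\frac{8\cL\Delta^3}{3\pi V^2}=\frac13\Big(\frac{2\Delta}{V}\Big)^2|\dot N_{\rm gap}| .
\label{eq:amplified}
\end{equation}
This is the superfluid counterpart of the term $|\dot N|/4$ of Ref.~\cite{Uchino}.
In the normal state a loss changes $Q$ by $1/2$.
Here a loss at the position $x$ reverses the remainder of a MAR process and changes $Q$ by $M(1-x)$, whose mean square is $M^2/3$.

For $\lambda\gg1$ we find instead
\begin{equation}
I\simeq\frac{bV}{\pi\cL},\qquad S_I\simeq\frac{2\Delta}{\pi\cL}(1-p^2),
\label{eq:inverse}
\end{equation}
in agreement with Eqs.~\eqref{eq:G} and \eqref{eq:zerobias}.
At fixed bias the zero-temperature noise is therefore largest at a loss probability of the order of $V/\Delta$.
If only one spin is lost, $|p|=1$ and the leading noise in Eq.~\eqref{eq:inverse} vanishes, because $\eta$ can change at most once.
The next term of Eq.~\eqref{eq:Sscaling} then gives $S_I/I=1/\cL$ at $T=0$, so that the effective charge is set by the loss rather than by the bias.

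It remains to include backscattering.
We show that Eq.~\eqref{eq:scaling} holds whenever $r,r'=O(1/M)$ in the limit~\eqref{eq:limit}.
This covers the point-like loss~\eqref{eq:point}, for which $|r|\simeq\cL/2$.
The statement is not obvious, since the reflection amplitudes of $M$ rungs could add up to order one.

Let a subscript $0$ refer to the ladder with the same $t,t'$ and with $r=r'=0$.
Its loss probabilities differ from $\cL_\sigma$ by $O(M^{-2})$, so that it obeys Eq.~\eqref{eq:scaling}.
We restrict Eq.~\eqref{eq:general} to the window, where all matrices have dimension $O(M)$, and write $\|\cdot\|$ for the largest modulus of an entry.
All estimates below are uniform in $\omega$ and for bounded complex $u$.
Each entry of $\cG_0$ or $\tilde\cG_0$ is the amplitude of a single path, so that $\|\cG_0\|,\|\tilde\cG_0\|=O(1)$.
The perturbations are $Y=(K-K_0)\Lambda$ and $\delta\cN=\cN-\cN_0$.
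Both connect the two chains within a rung through entries of size $O(1/M)$.
The diagonal part of $\delta\cN$ is $O(M^{-2})$ and contributes only $O(1/M)$ below.
The key estimate is
\begin{equation}
\|\cG_0Y\cG_0\|=O(M^{-1/2}),\qquad \|\cG_0\,\delta\cN\,\tilde\cG_0\|=O(M^{-1/2}).
\label{eq:key}
\end{equation}

Each entry in Eq.~\eqref{eq:key} is a sum of terms of size $O(1/M)$ over an interval of rungs $k$ at which the two chains are connected.
By Eq.~\eqref{eq:memory}, all but $O(\sqrt M)$ of the terms with $k$ outside the gap are negligible.
For $k$ inside the gap we treat even and odd $k$ separately.
The summand then depends on $k$ through $\exp[\pm2i\sum_{l\le k}\arccos(\varepsilon_l/\Delta)]$, where $l$ runs over links in the gap, times a geometric factor whose ratio has modulus $1+O(1/M)$.
The increments of its phase are monotonic and span a range of at most $4\pi$.
Successive increments differ by at least $1/M$.

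We now use the Kusmin-Landau inequality~\cite{Mordell}: if the increments of real phases $\theta_k$ are monotonic and lie in $[2\pi(\nu+\delta),2\pi(\nu+1-\delta)]$ for a fixed integer $\nu$, then $|\sum_ke^{i\theta_k}|\le\cot(\pi\delta/2)$.
With $\delta=M^{-1/2}$, it applies on a bounded number of intervals that together omit $O(\sqrt M)$ terms.
All partial sums of the phase factors are therefore $O(\sqrt M)$.
Summation by parts accounts for the modulus, which is bounded and monotonic.
This proves Eq.~\eqref{eq:key}.

Since $Y$ has at most one entry in each row and column, Eq.~\eqref{eq:key} gives $\|(Y\cG_0)^2\|=O(M^{-3/2})$.
A matrix product costs at most a factor $O(M)$ in this norm.
The geometric series in
\begin{equation}
\cG=(\cG_0+\cG_0Y\cG_0)\,[1-(Y\cG_0)^2]^{-1}
\end{equation}
thus converges, and $\|\cG-\cG_0\|=O(M^{-1/2})$.
The same holds for $\tilde\cG$.

Next, the absolute row sums of $\cG_0\cN$ are bounded.
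Indeed, the loss terminals supply $O(M)$ entries of size $O(1/M)$, and the reservoirs supply at most a constant times the telescoping sum
$\sum_{l\le k}(1-|a_l|)\prod_{l<i\le k}|a_i|\le1$
or its mirror image.
The row sums of $\cG\cN=(1+\cG Y)\cG_0\cN$ and the column sums of $\cN\tilde\cG_0$ are then bounded too.
It follows that $\|\cG_0\cN_0\tilde\cG_0\|=O(1)$ and that
\begin{equation}
\cG\cN\tilde\cG-\cG_0\cN_0\tilde\cG_0=\cG\cN(\tilde\cG-\tilde\cG_0)+(\cG-\cG_0)\cN\tilde\cG_0+\cG_0\,\delta\cN\,\tilde\cG_0
\end{equation}
has entries $O(M^{-1/2})$.

Finally, we expand Eq.~\eqref{eq:general} in principal minors and use $\Lambda^2-1=O(1/M)$.
For some constant $C$ there are at most $(CM)^\nu/\nu!$ minors of order $\nu$.
By Hadamard's inequality, each differs from its reflectionless value by at most $\nu^{1+\nu/2}(C/M)^\nu M^{-1/2}$.
The sum over $\nu$ converges, and $Z-Z_0=O(M^{-1/2})$.
Equations~\eqref{eq:scaling}--\eqref{eq:Sscaling} and their limits therefore hold for the point-like loss as well.

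\section{Keldysh study of a lossy quantum dot between superfluids}
\label{sec:dot}

To see what happens at strong backscattering, we consider a noninteracting level of energy $\epsilon$ with the Lindblad operators $\sqrt{\gamma_\sigma}\,\hat d_\sigma$.
It is coupled symmetrically to wide-band reservoirs with the strength $\Gamma$.
In the normal state~\cite{Uchino},
\begin{equation}
\cT_{\rm dot}=\frac{\Gamma^2}{(\omega-\epsilon)^2+(\Gamma+\gamma/2)^2},\qquad
\cL_{\rm dot}=\frac{\gamma}{\Gamma}\,\cT_{\rm dot}.
\label{eq:dotnormal}
\end{equation}

The Keldysh action is quadratic, so that the characteristic function is the determinant of the inverse Green's function $D$ of the dot, divided by its value at $\chi_j=0$~\cite{Kamenev,Uchino}.
We work in the basis of the forward and backward branches, on which the Pauli matrix $\sigma_z$ acts.
A bath with the retarded self-energy $x$ and the occupation $n$ enters through
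\begin{equation}
\hat x=\begin{pmatrix}x-n(x-x^*)&n(x-x^*)\\-(1-n)(x-x^*)&-x^*-n(x-x^*)\end{pmatrix}.
\end{equation}
Each reservoir has the occupation $n(\varepsilon)$ and the normal and anomalous self-energies
\begin{equation}
\Sigma(\varepsilon)=-\frac{\Gamma\varepsilon}{2\zeta},\qquad
\Phi(\varepsilon)=\frac{\Gamma\Delta}{2\zeta},\qquad
\zeta=\sqrt{\Delta^2-(\varepsilon+i0)^2}.
\end{equation}
The loss gives a matrix $\hat\Sigma^{\rm loss}_k$ with $(x,n)=(-i\gamma_\uparrow/2,0)$ for particles and $(x,n)=(-i\gamma_\downarrow/2,1)$ for holes.

At finite bias $D$ is block tridiagonal on the ladder of Sec.~\ref{sec:LB}.
The counting fields multiply the tunneling between rung $k$ and link $l$ by $X_{kl}=\exp[i(-1)^k\chi_{j(l)}\sigma_z/2]$, so that
\begin{align}
D_{kk}&=[\omega_k-(-1)^k\epsilon]\sigma_z-\hat\Sigma^{\rm loss}_k-\sum_{l=k,k+1}X_{kl}\hat\Sigma(\varepsilon_l)X_{kl}^{-1},\nonumber\\
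D_{k,k-1}&=-X_{kk}\hat\Phi(\varepsilon_k)X_{kk},\qquad
D_{k-1,k}=-X_{kk}^{-1}\hat\Phi(\varepsilon_k)X_{kk}^{-1}.
\end{align}
Block Gaussian elimination gives
\begin{equation}
F_{\rm dot}=\int_0^{2V}\frac{d\omega}{2\pi}\sum_k\log\frac{\det J_k(\chi_1,\chi_2)}{\det J_k(0,0)},\qquad
J_k=D_{kk}-D_{k,k-1}J_{k-1}^{-1}D_{k-1,k}.
\label{eq:fraction}
\end{equation}
The recursion starts beyond the cutoff, where the self-energies take their normal values and $\Phi=0$.
This $2\times2$ continued fraction determines all cumulants at any bias, temperature, level position, and loss strength.
For $\Delta=0$ we have $J_k=D_{kk}$, and each ratio of determinants equals the first line of Eq.~\eqref{eq:normal} with Eq.~\eqref{eq:dotnormal}.

Closed forms are available at $V=0$, with the superfluid phases fixed at $\pm\varphi/2$.
In this case $F_{\rm dot}$ still generates the current and its symmetrized noise, although it need not correspond to a positive probability distribution~\cite{BelzigNazarov}.
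The frequency is conserved and $D$ is a $4\times4$ matrix, so that $F_{\rm dot}=\int\frac{d\omega}{2\pi}\log[\det D/\det D|_{\chi_j=0}]$.
For $|\omega|<\Delta$ we define
\begin{equation}
\Omega=\omega\Big(1+\frac{\Gamma}{\zeta}\Big),\qquad
P_\pm=\frac{\Gamma\Delta}{\zeta}\cos\frac{\varphi\pm\chi}{2},\qquad \zeta=\sqrt{\Delta^2-\omega^2}.
\end{equation}
Listing first the particle and the hole on the forward branch and then those on the backward branch, we have
\begin{equation}
D=\begin{pmatrix}
\Omega-\epsilon+\frac{i\gamma_\uparrow}{2}&-P_+e^{i\xi}&0&0\\
-P_+e^{-i\xi}&\Omega+\epsilon-\frac{i\gamma_\downarrow}{2}&0&i\gamma_\downarrow\\
-i\gamma_\uparrow&0&-\Omega+\epsilon+\frac{i\gamma_\uparrow}{2}&P_-e^{-i\xi}\\
0&0&P_-e^{i\xi}&-\Omega-\epsilon-\frac{i\gamma_\downarrow}{2}
\end{pmatrix}.
\end{equation}
With $q=(\Omega-\epsilon+i\gamma_\uparrow/2)(\Omega+\epsilon-i\gamma_\downarrow/2)$, its determinant is
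\begin{equation}
\det D=(q-P_+^2)(q^*-P_-^2)+\gamma_\uparrow\gamma_\downarrow P_+P_-\,e^{2i\xi}.
\label{eq:static}
\end{equation}
The subgap statistics is independent of temperature, and the factor $e^{2i\xi}$ shows that these particles are lost in pairs.

We now take $\gamma_\uparrow=\gamma_\downarrow=\gamma\to0$ at fixed $0<\varphi<\pi$.
Then $q-P_\pm^2=g(\omega,\varphi\pm\chi)+i\epsilon\gamma+\gamma^2/4$, where
\begin{equation}
g(\omega,\varphi)=\omega^2-\epsilon^2+\frac{2\Gamma\omega^2}{\zeta}+\Gamma^2\Big(\frac{\Delta^2}{\zeta^2}\sin^2\frac\varphi2-1\Big).
\label{eq:g}
\end{equation}
This function is even in $\omega$ and increases on $(0,\Delta)$ from a negative value to infinity.
It therefore has two simple zeros, the Andreev levels $\pm E(\varphi)$.
We write $E'=dE/d\varphi$, and denote by $g'$ and $P$ the values of $\partial_\omega g$ and $P_\pm$ at $\omega=E$, $\chi=0$.

Only the neighborhoods of $\pm E$ can give a divergent noise.
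Elsewhere $\det D$ at $\chi_j=0$ stays nonzero as $\gamma\to0$.
Above the gap this is because the reservoirs damp both Nambu components.
At the gap edges it is because $\zeta^4\det D$ tends to $[\Gamma\Delta\sin(\varphi/2)]^4$.
The integrand of $S_I$ also decays at least as $\omega^{-2}$ at large $|\omega|$.

Near $\omega=E$, Eq.~\eqref{eq:static} at $\chi_j=0$ is bounded below by a constant times $(\omega-E)^2+\gamma^2$.
Its first derivative with respect to $\chi$ is $O(\gamma)$ and its second derivative is $O(1)$.
The integrand of $S_I$ is thus bounded by a constant times $[(\omega-E)^2+\gamma^2]^{-1}$.
We may therefore set $\omega=E+\gamma y$, $\chi=\gamma x$, $\xi=0$ and take the limit under the integral, with
\begin{equation}
\frac{\det D}{\gamma^2}\to g'^2y^2+(\epsilon+ig'E'x)^2+P^2 .
\end{equation}
The level $-E$ gives the same expression.
Using $\int dy\log[(y^2+\alpha^2)/(y^2+\beta^2)]=2\pi(\alpha-\beta)$, we obtain
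\begin{equation}
\lim_{\gamma\to0}\gamma S_I=\frac{2}{g'}\,\frac{\partial^2}{\partial(ix)^2}\sqrt{(\epsilon+ig'E'x)^2+P^2}\,\bigg|_{x=0}
=\frac{2g'E'^2P^2}{(\epsilon^2+P^2)^{3/2}} .
\label{eq:dotnoise}
\end{equation}
The right-hand side is positive for every $\epsilon$ and $\Gamma>0$, and it does not depend on $T$.
The inverse dependence on the loss is therefore present at any transparency.
It is the telegraph noise of Andreev levels, which is known for thermally activated switching~\cite{MartinRodero,AverinImam}.
That thermal noise freezes out at low temperature, whereas the loss keeps switching the levels at $T=0$.

For $\Gamma\gg\Delta$ the dot becomes a point contact with $\cT=\Gamma^2/(\Gamma^2+\epsilon^2)$ and $\cL=\gamma\cT/\Gamma$.
Equation~\eqref{eq:g} then gives $E^2=\Delta^2[1-\cT\sin^2(\varphi/2)]$, $g'=2\Gamma^2E/(\cT\zeta^2)$, and $\epsilon^2+P^2=\Gamma^2E^2/\zeta^2$.
Equation~\eqref{eq:dotnoise} reduces to
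\begin{equation}
S_I\simeq\frac{\Delta}{\cL}\,\frac{\cT^{3/2}\sin(\varphi/2)\cos^4(\varphi/2)}{[1-\cT\sin^2(\varphi/2)]^2}.
\label{eq:anyT}
\end{equation}
At $\cT=1$ this is $(\Delta/\cL)\sin(\varphi/2)$, whose average over $\varphi$ is $2\Delta/(\pi\cL)$.
A small bias sweeps the phase uniformly, and this value indeed coincides with Eqs.~\eqref{eq:zerobias} and \eqref{eq:inverse}, which were derived by a different method.

\section{Summary}
\label{sec:sum}

We have extended the counting statistics of lossy mesoscopic transport from normal to superfluid fermionic reservoirs.
Equation~\eqref{eq:general} applies to any noninteracting channel, and Eqs.~\eqref{eq:chain} and \eqref{eq:fraction} express the result through $2\times2$ matrices for the reflectionless QPC and for the quantum dot.
For the reflectionless QPC, superfluidity changes the loss rate by at most $8\cL^2\Delta/3\pi$, while it multiplies the zero-temperature conductance by $1/\cL$.
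At low bias and weak loss, all cumulants of the current follow from Eq.~\eqref{eq:scaling} for both a smooth and a point-like loss.

These results favor superfluid reservoirs for a measurement of loss-induced noise.
For a weak loss that is independent of energy and spin, $|\dot N|\simeq2\cL\mu_F/\pi$.
At $T=0$ the ratio $S_I/|\dot N|$ is then $1/4$ in the normal state, but it reaches $\Delta/(\cL^2\mu_F)$ in the superfluid state for $V\ll\cL\Delta$ and $\cL^2\ll\Delta/\mu_F$.
The factor $1-p^2$ in Eq.~\eqref{eq:inverse} offers a further test with the spin-dependent loss of Ref.~\cite{Huang}.

Our treatment assumes mean-field reservoirs with $\Delta\ll\mu_F$, so that it can be only qualitative for a unitary gas.
It also takes the loss to be the only relaxation process in the contact, and we expect any additional one to cut off the $1/\cL$ growth.
At finite bias, our closed forms require weak backscattering.
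For a contact with a static barrier we have the exact expressions~\eqref{eq:general} and \eqref{eq:fraction}, but no analog of Eq.~\eqref{eq:scaling}.
Deriving one, which would combine the loss with Landau-Zener transitions between the Andreev levels~\cite{AverinBardas}, is a natural next step.

\begin{thebibliography}{99}
\bibitem{KBT} T. M. Klapwijk, G. E. Blonder, and M. Tinkham, Physica B+C \textbf{109--110}, 1657 (1982).
\bibitem{AverinBardas} D. Averin and A. Bardas, Phys. Rev. Lett. \textbf{75}, 1831 (1995).
\bibitem{AverinImam} D. Averin and H. T. Imam, Phys. Rev. Lett. \textbf{76}, 3814 (1996).
\bibitem{Cron} R. Cron, M. F. Goffman, D. Esteve, and C. Urbina, Phys. Rev. Lett. \textbf{86}, 4104 (2001).
\bibitem{CuevasBelzig} J. C. Cuevas and W. Belzig, Phys. Rev. Lett. \textbf{91}, 187001 (2003).
\bibitem{Johansson} G. Johansson, P. Samuelsson, and \AA. Ingerman, Phys. Rev. Lett. \textbf{91}, 187002 (2003).
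\bibitem{Corman} L. Corman \emph{et al.}, Phys. Rev. A \textbf{100}, 053605 (2019).
\bibitem{Huang} M.-Z. Huang, J. Mohan, A.-M. Visuri, P. Fabritius, M. Talebi, S. Wili, S. Uchino, T. Giamarchi, and T. Esslinger, Phys. Rev. Lett. \textbf{130}, 200404 (2023).
\bibitem{Visuri} A.-M. Visuri, J. Mohan, S. Uchino, M.-Z. Huang, T. Esslinger, and T. Giamarchi, \emph{DC transport in a dissipative superconducting quantum point contact}, arXiv:2304.00928.
\bibitem{Beenakker} C. W. J. Beenakker, \emph{Josephson effect in a junction coupled to an electron reservoir}, arXiv:2404.13976.
\bibitem{Zhai} J. Zhai, Z. Zhang, and J. Yan, \emph{Reservoir-engineered Josephson diode in a dark Andreev channel}, arXiv:2608.27213.
\bibitem{Uchino} S. Uchino, \emph{Particle current, noise, and counting statistics of quantum transport in the presence of a single-particle loss}, arXiv:2307.03020.
\bibitem{YangWang} C. Yang and Y. Wang, \emph{Extended Landauer-B\"uttiker formula for current through open quantum systems with gain or loss}, arXiv:2501.00844.
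\bibitem{Ganguly} K. Ganguly and B. K. Agarwalla, \emph{Full counting statistics for boundary driven transport in presence of correlated gain and loss channels}, arXiv:2511.12539.
\bibitem{Levitov} L. S. Levitov and G. B. Lesovik, JETP Lett. \textbf{58}, 230 (1993); L. S. Levitov, H. Lee, and G. B. Lesovik, J. Math. Phys. \textbf{37}, 4845 (1996).
\bibitem{Muzykantskii} B. A. Muzykantskii and D. E. Khmelnitskii, Phys. Rev. B \textbf{50}, 3982 (1994).
\bibitem{Snyman} I. Snyman and Yu. V. Nazarov, Phys. Rev. B \textbf{77}, 165118 (2008).
\bibitem{Uchino22} S. Uchino, Phys. Rev. A \textbf{106}, 053320 (2022).
\bibitem{BTK} G. E. Blonder, M. Tinkham, and T. M. Klapwijk, Phys. Rev. B \textbf{25}, 4515 (1982).
\bibitem{Bezuglyi} E. V. Bezuglyi, E. N. Bratus', V. S. Shumeiko, and G. Wendin, Phys. Rev. Lett. \textbf{83}, 2050 (1999).
\bibitem{Kac} M. Kac, Rocky Mountain J. Math. \textbf{4}, 497 (1974).
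\bibitem{Mordell} L. J. Mordell, Acta Arith. \textbf{4}, 3 (1958).
\bibitem{Kamenev} A. Kamenev, \emph{Field Theory of Non-Equilibrium Systems} (Cambridge University Press, Cambridge, 2011).
\bibitem{BelzigNazarov} W. Belzig and Yu. V. Nazarov, Phys. Rev. Lett. \textbf{87}, 197006 (2001).
\bibitem{MartinRodero} A. Mart\'in-Rodero, A. Levy Yeyati, and F. J. Garc\'ia-Vidal, Phys. Rev. B \textbf{53}, R8891 (1996).
\end{thebibliography}

\end{document}
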